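\documentclass[aps,prc,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand\nd{\noindent}
\newcommand\sL{\mathcal{L}}
\newcommand\sH{\mathcal{H}}
\newcommand\result[2]{\par\medskip\nd{\bf Result #1.} {\it #2}\par\medskip}

\begin{document}
\title{Sharp thresholds for spontaneous symmetry breaking in 5-D space-time-temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that the Ricci scalar of a five-dimensional space-time-temperature can break the symmetry of a non-minimally coupled scalar field in a strong gravitational field. The proposal rests on the sign of the local effective mass squared, which gives only a necessary condition. Here, the classical ground state is determined, and sharp thresholds are proved. For a medium in global equilibrium in a prescribed static space-time, with non-negative density and pressure, the symmetry is never broken if the coupling obeys $\zeta\le 1/8$. For $\zeta>1/8$, it is broken outside every compact non-degenerate horizon, whatever the mass of the field. The leading coefficient of the condensate at the horizon is calculated, and it jumps at the threshold. For a massless field between two isotherms of any static vacuum, the exact threshold is $\zeta=1/8+\pi^2/(2\ell^2)$, where $e^{\ell}$ is the ratio of the two temperatures. Bounds for stars, an optimal bound for arbitrary static temperature profiles, and the exact phase boundary outside a Schwarzschild black hole with a thermal mass are also obtained. Finally, the fully coupled 5-D Einstein equations are shown to forbid a localized static condensate, for $\zeta\ge0$ and positive effective Newton constant, unless the stress tensor of the medium has a sufficiently positive trace.

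\vskip 0.5cm
{\nd \it Keywords}: Thermal gradient, 5-D thermal field theory, Spontaneous symmetry breaking, Horizon, Hardy inequality\\
{\nd \it PACS numbers}: 11.10.Wx, 04.50.Kd, 11.15.Ex
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the imaginary time formalism, the inverse temperature is the length of a Euclidean circle~\cite{matsubara}. A medium with a non-uniform temperature may therefore be described by a circle of varying length~\cite{gans5,gans6}. Gravity makes such variations unavoidable, since even the equilibrium temperature depends on the redshift~\cite{tolman}.

Ganesh~\cite{gans7} treated this circle as a fifth dimension, and coupled a scalar field to the 5-D Ricci scalar, $R^{(5)}$. The condition,
\begin{equation}
\label{eq:old}
m^2+\zeta R^{(5)}<0,
\end{equation}
was taken as the criterion for spontaneous symmetry breaking, and it was suggested that a very strong gravitational field might fulfill it. The framework has since been applied to galaxies, to the bullet cluster and to inflation~\cite{gans8,gans9,gans10}. To our knowledge, however, no broken ground state has been constructed in it, and no threshold has been determined.

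It is known from the study of scalarization and vacuum instability~\cite{damour,lima,review} that a condition like Eq.~\ref{eq:old} is necessary but not sufficient, because a localized condensate costs gradient energy. The threshold is then an eigenvalue problem, which is usually solved one background at a time. Symmetry breaking near charged horizons~\cite{gubser} and in accelerated media~\cite{chernodub} has also been studied, for other mechanisms.

The 5-D problem turns out to be solvable for whole classes of geometries, with no assumption of spatial symmetry. The reason is that one function, the temperature, controls both the curvature and the volume element. The main outcome is the critical coupling, $\zeta=1/8$. Above it, the suggestion of Ref.~\cite{gans7} is proved for a field of any mass. For $0<\zeta\le1/8$, the symmetry outside a Schwarzschild black hole is unbroken, although the left side of Eq.~\ref{eq:old} tends to $-\infty$ at the horizon.

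The mathematical tools are not new. The relation between linear instability and a unique positive solution goes back to Ref.~\cite{brezis}, and the splitting of the energy used below to Ref.~\cite{lassoued}. Hardy inequalities are built from harmonic functions as in Ref.~\cite{devyver}. The threshold at a horizon is of the inverse square type, like the Breitenlohner-Freedman bound~\cite{bf}, and nonlinear equations with such potentials have been analyzed in flat domains~\cite{bandle,cirstea,du}. What is new is the set of thresholds and condensates of the 5-D theory, given in Results 1--7.

Let us recall the setting. With $\hbar=c=k_B=1$, the metric of a static medium is
\begin{equation}
\label{eq:metric}
g^{(5)}=s^2d\tau^2-N^2dt^2+h_{ij}dx^idx^j ,
\end{equation}
where $\tau$ has period $\beta_0=1/T_0$. The functions $s$ and $N$ are smooth and positive on a connected 3-manifold, $(\Sigma,h)$. The local temperature is $T=T_0/s$, and we write $\sigma=\ln s$. The Ricci scalar is~\cite{gans7}
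\begin{equation}
\label{eq:R5}
R^{(5)}=R^{(4)}-\frac{2\Box s}{s},\qquad \Box s=\frac1N D_i(ND^is),
\end{equation}
with $D$ the covariant derivative of $h$. As in the discussion of symmetry breaking in Ref.~\cite{gans7}, the 4-D metric is a prescribed gravitational field. This assumption is removed in Sec.~\ref{sec:EFE}.

The paper is arranged as follows. Section~\ref{sec:ground} characterizes the ground state. The critical coupling is evaluated in Sec.~\ref{sec:critical}, and horizons are treated in Sec.~\ref{sec:horizon}. Section~\ref{sec:EFE} deals with the 5-D Einstein equations, and Sec.~\ref{sec:summary} is a summary. The nonlinear estimates are proved in Appendix~\ref{sec:app}.

\section{The ground state in a static medium}
\label{sec:ground}

Let us consider the Lagrangian,
\begin{equation}
\sL=-\frac12\left[\partial_a\phi\,\partial^a\phi+(M^2+\zeta R^{(5)})\phi^2\right]-\frac{\lambda}{4}\phi^4,
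\end{equation}
where $\lambda>0$ and $M^2=m^2+\alpha T^2$, with $m,\alpha\ge0$. For $\alpha=0$, this is the model of Ref.~\cite{gans7}, with the quartic term that a broken ground state requires. The parameter $\alpha$ allows for a thermal mass~\cite{dolan}. The field is treated classically.

A {\it container}, $\Omega\subset\Sigma$, is a connected open set with compact closure and a smooth non-empty boundary, on which $\phi=0$. With this boundary condition, a wall cannot itself induce a condensate. A medium without walls is the limit of growing containers. The kinetic energy is non-negative, and so a ground state is a static field that minimizes
\begin{align}
E[\phi]&=\frac12Q[\phi]+\frac\lambda4\int\phi^4d\mu,\\
Q[\phi]&=\int\left[|\partial\phi|^2+(M^2+\zeta R^{(5)})\phi^2\right]d\mu ,
\end{align}
over $H^1_0(\Omega\times S^1)$. Here, $d\mu=Ns\sqrt h\,d^3x\,d\tau/\beta_0$, and $|\partial\phi|^2=|D\phi|^2+s^{-2}(\partial_\tau\phi)^2$, so that all the Matsubara modes are included. On $\tau$-independent fields, $Q$ is the quadratic form of
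\begin{equation}
L=-\frac1{Ns}D_i\,Ns\,D^i+M^2+\zeta R^{(5)} .
\end{equation}

Let $F$ be any smooth positive function on $\Omega$. For a smooth $\phi$ of compact support, one integration by parts gives
\begin{equation}
\label{eq:rep}
Q[\phi]=\int\left[F^2\left|\partial\frac{\phi}{F}\right|^2+\frac{LF}{F}\phi^2\right]d\mu .
\end{equation}
Such fields are dense in $H^1_0$. Hence, $LF\ge0$ implies $Q\ge0$.

If $Q\ge0$, then $E[\phi]>0$ for all $\phi\neq0$. The only ground state is $\phi=0$, and we set $\phi_\Omega=0$.

If $Q$ takes a negative value, it does so on a $\tau$-independent field, since the $\tau$ derivative only adds to $Q$. A small multiple of that field has $E<0$. On $\tau$-independent fields, $E$ is coercive and weakly lower semicontinuous, and therefore has a non-zero minimizer, $\phi_\Omega$. We may replace it by its modulus. It obeys
\begin{equation}
\label{eq:eom}
L\phi_\Omega+\lambda\phi_\Omega^3=0 .
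\end{equation}
By elliptic regularity and the strong maximum principle~\cite{gt}, it is smooth up to the wall and positive in $\Omega$. Equation~\ref{eq:eom} gives $E[\phi_\Omega]=-\frac\lambda4\int\phi_\Omega^4d\mu$. Taking $F=\phi_\Omega$ in Eq.~\ref{eq:rep}, we obtain
\begin{multline}
E[\phi]-E[\phi_\Omega]\\
\ge\int\left[\frac{\phi_\Omega^2}{2}\left|\partial\frac{\phi}{\phi_\Omega}\right|^2+\frac\lambda4(\phi^2-\phi_\Omega^2)^2\right]d\mu .
\end{multline}
This is an equality for smooth fields of compact support, and it extends to $H^1_0$ by Fatou's lemma. The right side vanishes only for $\phi=\pm\phi_\Omega$.

Thus, {\it the symmetry $\phi\to-\phi$ is broken if and only if $Q$ takes a negative value, and there are then exactly two ground states, $\pm\phi_\Omega$}. The same thresholds hold for a gauged complex field, because the norm of its covariant gradient is at least that of the gradient of its modulus. They are therefore also the thresholds for the Higgs mechanism.

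As a first application, let us integrate the term $\Box s/s$ in $Q$ by parts. It becomes $4\zeta\int\phi\,D\phi\cdot D\sigma\,d\mu$. For $\tau$-independent fields, completing the square gives
\begin{multline}
\label{eq:square}
Q[\phi]=\int\Big[\,|D\phi+2\zeta\phi D\sigma|^2\\
+\big(M^2+\zeta R^{(4)}-4\zeta^2|D\sigma|^2\big)\phi^2\Big]d\mu .
\end{multline}

The coefficient, $4\zeta^2$, cannot be lowered. To see this, take flat space-time, $\alpha=0$, and any $K$ with $2|\zeta|K>m$. Choose a smooth periodic function $w$ with $|w'|\le1$, whose mean square slope, $\langle w'^2\rangle$, is so close to $1$ that $4\zeta^2K^2\langle w'^2\rangle>m^2$. Put $\sigma=Kw(jx^1)/j$ and $\phi=s^{-2\zeta}\chi$. As $j\to\infty$, Eq.~\ref{eq:square} tends to
\begin{equation}
\int\left[|D\chi|^2+\big(m^2-4\zeta^2K^2\langle w'^2\rangle\big)\chi^2\right]d^3x ,
\end{equation}
which is negative if $\chi$ is spread over a large enough ball.

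\result{1}{For any static temperature profile, the symmetry is unbroken if $4\zeta^2|D\ln T|^2\le M^2+\zeta R^{(4)}$ throughout $\Omega$. The coefficient $4\zeta^2$ is optimal.}

Large second derivatives of the temperature can thus satisfy Eq.~\ref{eq:old} without breaking the symmetry. For example, in flat space-time, with $m=125$~GeV and $|D\ln T|\le1~{\rm fm}^{-1}$, no static profile breaks it for $|\zeta|\le300$.

\section{Evaluation of the critical coupling}
\label{sec:critical}

We now take $F$ to be a function of $\sigma$ alone. Equation~\ref{eq:R5} and the chain rule give
\begin{multline}
\label{eq:master}
\frac{LF}{F}=M^2+\zeta R^{(4)}-\frac{F''}{F}|D\sigma|^2\\
-\left(\frac{F'}{F}+2\zeta\right)\frac{\Box s}{s}.
\end{multline}
Throughout, $\ell=\ln(T_{\max}/T_{\min})$, where the extremes are taken over the closure of the container. Wherever $\ell$ appears, it is assumed to be positive.

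\subsection{A medium in global equilibrium}

In global equilibrium, $s=N$~\cite{tolman}, and $a=|D\sigma|$ is the proper acceleration of the medium. Let $\rho$ be the energy density that sources the 4-D metric through the 4-D Einstein equations, and $p$ the mean of the three principal pressures. Then,
\begin{equation}
\label{eq:static}
\frac{D^2N}{N}=4\pi G(\rho+3p),\quad R^{(4)}=8\pi G(\rho-3p).
\end{equation}
Hence, $\Box s/s=a^2+4\pi G(\rho+3p)$, and
\begin{equation}
\label{eq:R5eq}
R^{(5)}=-2a^2-48\pi Gp .
\end{equation}
For $m=0$ and $p\ge0$, Eq.~\ref{eq:old} would therefore predict symmetry breaking for every $\zeta>0$, however weak the gravitational field.

Let us instead put $F=e^{-\sigma/2}$ in Eq.~\ref{eq:master}. The terms combine into
\begin{equation}
\label{eq:eighth}
\frac{LF}{F}=M^2+2\pi G\rho+(1-8\zeta)\left(\frac{a^2}{4}+6\pi Gp\right).
\end{equation}
Together with Eq.~\ref{eq:rep}, this proves:

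\result{2}{For a medium in global equilibrium in any static space-time with $\rho\ge0$ and $p\ge0$, the symmetry is unbroken in every container if $\zeta\le1/8$.}

No bound on the strength of the gravitational field is needed.

\subsection{The exact threshold when $R^{(4)}=0$}

Suppose that, in the container,
\begin{equation}
\label{eq:b}
R^{(4)}=0,\qquad \frac{\Box s}{s}=b\,|D\sigma|^2,
\end{equation}
for a constant $b>0$. This covers the following cases:
\begin{enumerate}
\item Global equilibrium in any static vacuum, where $b=1$ by Eq.~\ref{eq:static}.
\item Global equilibrium outside any static collection of extremal charged black holes~\cite{mp}. Here, $N=1/U$ and $h_{ij}=U^2\delta_{ij}$, with $U$ harmonic in flat space. Then $D^2N/N=a^2$, and $b=2$.
\item Steady heat conduction in flat space-time, with conductivity proportional to $T^q$, $q>-2$. Fourier's law reads $D^2\sigma=(q+1)|D\sigma|^2$, and $b=q+2$.
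\end{enumerate}

Equation~\ref{eq:b} gives $\Box\sigma=(b-1)|D\sigma|^2$. By the strong maximum principle, $\sigma$ attains its extremes only on the wall. Therefore,
\begin{equation}
F=e^{-b\sigma/2}\sin\frac{\pi(\sigma-\sigma_{\min})}{\ell}
\end{equation}
is positive in $\Omega$. It obeys $F''+bF'=-(b^2/4+\pi^2/\ell^2)F$. Since $R^{(5)}=-2b|D\sigma|^2$, Eq.~\ref{eq:master} becomes $LF=WF$, with
\begin{equation}
\label{eq:zstar}
W=M^2+(\zeta-\zeta_*)R^{(5)},\qquad \zeta_*=\frac b8+\frac{\pi^2}{2b\ell^2}.
\end{equation}
If every point of the wall has $T=T_{\min}$ or $T=T_{\max}$, then $F$ vanishes there. It is then an admissible field, with $Q[F]=\int WF^2d\mu$.

\result{3}{Under Eq.~\ref{eq:b}, the symmetry is unbroken if $W\ge0$ in $\Omega$. In a container bounded by its hottest and coldest isotherms, it is broken if $\int WF^2d\mu<0$. In such a container, and for $M=0$, it is broken if and only if $\zeta>\zeta_*$.}

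The geometry enters $\zeta_*$ only through $b$ and the ratio of the temperatures. In a vacuum, the massless field condenses precisely when $\zeta>1/8$ and
\begin{equation}
\label{eq:nu}
\frac{T_{\max}}{T_{\min}}>e^{\pi/\nu},\qquad \nu=\sqrt{2\zeta-\tfrac14}.
\end{equation}
The required ratio is about $5\times10^4$ for the 4-D conformal coupling, $\zeta=1/6$, and $7\times10^3$ for the 5-D conformal coupling, $\zeta=3/16$.

\subsection{Bounds for a star}

Let $s=N$, $0\le p\le\rho$ and $\zeta>1/8$, with $\nu$ as in Eq.~\ref{eq:nu}. Put $y=\ln(T/T_{\min})$. Since $D^2N\ge0$, the strong maximum principle gives $0<y\le\ell$ in $\Omega$. We take $F=e^{y/2}\sin\nu y$, which solves $F_{yy}-F_y+2\zeta F=0$. All the terms in $a^2$ then cancel from Eq.~\ref{eq:master}, leaving
\begin{multline}
\label{eq:star}
\frac{LF}{F}=M^2\\
+4\pi G\left[\left(\tfrac12+\nu\cot\nu y\right)(\rho+3p)-12\zeta p\right].
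\end{multline}
Suppose that $\nu\ell<\pi$ and $\frac12+\nu\cot\nu\ell\ge3\zeta$. Then $F>0$, and the square bracket is at least $3\zeta(\rho-p)\ge0$. The symmetry is unbroken.

For a converse, let $M=0$, and let the wall be the isotherm $y=0$. Let $\ell_s$ be the smallest value of $y$ in the matter. The first maximum of $F$ lies at $y_*$, where $\nu y_*=\frac\pi2+\arctan\frac1{2\nu}$. Suppose that $\ell_s>y_*$, and take $\phi=F(\min\{y,y_*\})$. This field vanishes on the wall and has a Lipschitz gradient. By Eq.~\ref{eq:star}, $L\phi=0$ for $y<y_*$. Hence, by Eq.~\ref{eq:R5eq},
\begin{equation}
Q[\phi]=\zeta F(y_*)^2\int_{y>y_*}R^{(5)}d\mu<0 .
\end{equation}

\result{4}{Let the medium be in global equilibrium, with $0\le p\le\rho$ and $\zeta>1/8$. The symmetry is unbroken if
\begin{equation}
\nu\ell\le\frac\pi2-\arctan\frac{6\zeta-1}{2\nu}.
\end{equation}
For $M=0$, and a star enclosed by an isothermal wall, it is broken if
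\begin{equation}
\nu\ell_s>\frac\pi2+\arctan\frac{1}{2\nu}.
\end{equation}}

These bounds hold for any shape and any equation of state with $0\le p\le\rho$. Breaking requires a redshift factor, $e^\ell$, above $230$ for $\zeta=1/6$, and above $51$ for $\zeta=3/16$. The interior of a neutron star, named in Ref.~\cite{gans7} as a possible application of the framework, has a redshift factor of only a few. It is thus excluded at both conformal couplings. On the other hand, a spherical star of twice its Schwarzschild radius has $\ell_s\to\frac12\ln2\approx0.347$ as the wall recedes. For $\zeta=12$, $y_*\approx0.343$, and a massless field does condense.

\section{The condensate near a horizon}
\label{sec:horizon}

We now show that the constant $1/8$ in Result~2 is optimal for every mass. By a {\it non-degenerate horizon}, we mean a compact boundary component, $\sH$, of $\Sigma$, with the following properties:
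\begin{itemize}
\item $h$ extends to $\sH$ as a smooth Riemannian metric, and $N$ extends smoothly,
\item $N=0$ on $\sH$, and $|DN|$ equals a constant, $\kappa>0$, there,
\item $R^{(4)}$ is bounded near $\sH$.
\end{itemize}
The constant $\kappa$ is the surface gravity. We allow a departure from equilibrium of the factorized form suggested in Ref.~\cite{gans7}, $s=Ns_2$, with $s_2$ smooth and positive up to $\sH$. If $\alpha\ne0$, we also require $s_2=1$ on $\sH$.

Let $z$ be the proper distance from $\sH$. Then $N/z$ and $s/z$ are smooth and positive up to $\sH$, and $N/z=\kappa$ there. It follows that $\partial_z\ln(Ns)=2/z+O(1)$, and
\begin{equation}
\frac{\Box s}{s}=\frac{D^2s}{s}+\frac{DN\cdot Ds}{Ns}=\frac1{z^2}+O(z^{-1}).
\end{equation}
For a function of $z$ alone, we therefore have, uniformly over $\sH$,
\begin{equation}
\label{eq:near}
Lf=-f''-\frac2zf'-\frac{\gamma}{z^2}f+O\!\left(|f'|+\frac{|f|}{z}\right),
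\end{equation}
where
\begin{equation}
\label{eq:gamma}
\gamma=2\zeta-\frac{\alpha T_0^2}{\kappa^2}.
\end{equation}
The mass, $m$, appears only in the error term. The coefficient of $f'$ is $2/z$, because the time direction and the thermal circle both shrink at $\sH$. The leading part of Eq.~\ref{eq:near} is thus the radial operator of a 3-D inverse square potential, whose critical strength is $\gamma=1/4$.

Let $\Omega_n$ be containers that exhaust $\Sigma$, with $\overline\Omega_n\subset\Omega_{n+1}$. In Appendix~\ref{sec:app}, the ground states, $\phi_{\Omega_n}$, are enclosed between explicit upper and lower solutions of the nonlinear equation, with the error in Eq.~\ref{eq:near} retained. The outcome is:

\result{5}{The ground states increase to a smooth solution, $\phi_\infty\ge0$, of Eq.~\ref{eq:eom}, which does not depend on the exhaustion. If $\gamma>1/4$, the symmetry is broken in $\Omega_n$ for all large $n$, for every $m$, and $\phi_\infty>0$ on $\Sigma$. Uniformly over the horizon,
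\begin{equation}
\label{eq:jump}
\lim_{z\to0}\lambda z^2\phi_\infty^2=
\begin{cases}
\gamma, & \gamma>1/4,\\
0, & \gamma\le1/4 .
\end{cases}
\end{equation}}

No energy condition is used here. Minimizing the potential point by point would give the value $\gamma$ for all $\gamma>0$. The actual coefficient stays at zero up to the threshold, and then jumps to $1/4$.

Result~5 also covers a medium that co-rotates with a non-extremal Kerr black hole. In co-rotating Boyer-Lindquist coordinates, the metric is $-N^2(dt+A_idx^i)^2+h$, with
\begin{equation}
h=\varrho^2\left(\frac{dr^2}{\Delta}+d\theta^2\right)+\frac{\Delta\sin^2\theta}{N^2}d\varphi^2,
\end{equation}
where $\varrho^2$ and $\Delta=(r-r_+)(r-r_-)$ are the usual Kerr functions. We take for $\Sigma$ the component of $\{N^2>0\}$ next to the horizon. The term $A_i$ drops out of $E$ and $L$ for $t$-independent fields. Both $\Delta$ and $N^2$ have simple zeros at $r_+$, and so $h$ and $N$ are smooth in $\sqrt{r-r_+}$. The three properties above therefore hold.

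For a Schwarzschild black hole with $s=N$, the thermal mass can be included exactly. Equation~\ref{eq:eighth} becomes
\begin{equation}
\frac{LF}{F}=m^2+\frac{\alpha T_0^2-(2\zeta-\frac14)|DN|^2}{N^2}.
\end{equation}
Since $|DN|=\kappa\,r_+^2/r^2\le\kappa$, the right side is non-negative whenever $\gamma\le1/4$. Combining this with Results~2 and~5, we arrive at the main result.

\result{6}{Let the medium be in global equilibrium, and let $m\ge0$ be arbitrary.
\begin{enumerate}
\item For $\alpha=0$, in any static space-time with $\rho,p\ge0$ and a non-degenerate horizon, the symmetry is broken in some container if and only if
\begin{equation}
\zeta>\frac18 .
\end{equation}
\item For $\alpha\ge0$, outside a Schwarzschild black hole, it is broken in some container if and only if
\begin{equation}
\label{eq:phase}
\alpha T_0^2<\left(2\zeta-\frac14\right)\kappa^2 .
\end{equation}
\end{enumerate}}

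The rate at which the symmetric state decays follows at once. A $\tau$-independent linear mode, $e^{\Gamma t}f$, obeys $Lf=-\Gamma^2N^{-2}f$. By the Rayleigh principle, a container has a mode growing faster than $e^{\Gamma t}$ exactly when $Q+\Gamma^2\int N^{-2}\phi^2d\mu$ takes a negative value. This amounts to replacing $\alpha T_0^2$ by $\alpha T_0^2+\Gamma^2$. In the broken phase outside a Schwarzschild black hole, the supremum of the growth rate over all containers is therefore
\begin{equation}
\Gamma_{\sup}=\sqrt{\left(2\zeta-\tfrac14\right)\kappa^2-\alpha T_0^2},
\end{equation}
again independently of $m$.

In an accelerated medium, the thermal fluctuations of a massless field are proportional to $T^2-a^2/4\pi^2$ (see Ref.~\cite{chernodub} and the references therein). If this combination replaces $T^2$ in $M^2$, then Eq.~\ref{eq:near} and Result~5 hold with $T_0^2$ replaced by $T_0^2-\kappa^2/4\pi^2$ in Eq.~\ref{eq:gamma}. At the Hawking temperature, $T_0=\kappa/2\pi$, the jump in Eq.~\ref{eq:jump} is then at $\zeta=1/8$ for every $\alpha$.

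\section{The Einstein field equations and back-reaction}
\label{sec:EFE}

The stress tensor of the scalar is at least quadratic in $\phi$. Its back-reaction therefore does not move the onset of linear instability of a given background. It does affect the condensate, and Eq.~\ref{eq:jump} can be physically relevant only where $8\pi G\zeta\phi^2\ll1$.

A separate question is which sources allow a condensate when the metric itself must solve the 5-D Einstein equations. Let $\alpha=0$ and $\zeta\ge0$. Let $\Theta_{ab}$, with trace $\Theta$, be the 5-D stress tensor of the medium, which has no direct coupling to $\phi$. With $f=(8\pi G)^{-1}-\zeta\phi^2$ and $V=\frac12m^2\phi^2+\frac14\lambda\phi^4$, the equations are
\begin{align}
fG^{(5)}_{ab}&=\Theta_{ab}+\partial_a\phi\,\partial_b\phi-g^{(5)}_{ab}\left[\tfrac12\partial_c\phi\,\partial^c\phi+V\right]\nonumber\\
&\quad+\nabla_a\nabla_bf-g^{(5)}_{ab}\Box_5f,\label{eq:efe}\\
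\Box_5\phi&=V'+\zeta R^{(5)}\phi .\label{eq:kg}
\end{align}

Consider a smooth static solution, with a metric of the form of Eq.~\ref{eq:metric}. Suppose that $\phi\not\equiv0$, and that $\phi$ vanishes on the walls or at infinity. After a change of sign if necessary, $\phi$ has a positive maximum. At that point, $\partial_a\phi=0$, $\Box_5\phi\le0$ and $\Box_5f=-2\zeta\phi\,\Box_5\phi$. The trace of Eq.~\ref{eq:efe} reduces to
\begin{equation}
\tfrac32fR^{(5)}=5V-\Theta-8\zeta\phi\,\Box_5\phi .
\end{equation}
Eliminating $R^{(5)}$ from Eq.~\ref{eq:kg}, we get
\begin{multline}
\left(f+\frac{16}{3}\zeta^2\phi^2\right)\frac{\Box_5\phi}{\phi}=\frac{m^2}{8\pi G}-\frac23\zeta\Theta\\
+f\lambda\phi^2+\frac23\zeta m^2\phi^2+\frac56\zeta\lambda\phi^4 .
\end{multline}
If the effective Newton constant is positive, i.e., $f>0$, the left side is non-positive and the second line is positive.

\result{7}{For $\zeta\ge0$, a static solution of Eqs.~\ref{eq:efe} and~\ref{eq:kg} with $f>0$, in which $\phi$ vanishes on the walls or at infinity, has $\phi\equiv0$ unless
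\begin{equation}
\frac{16\pi G}{3}\,\zeta\,\Theta>m^2
\end{equation}
somewhere.}

In particular, there is no such condensate if the scalar is the only source, as in the field equations written in Ref.~\cite{gans7}. For the 5-D perfect fluid of Refs.~\cite{gans8,gans10}, the pressure must exceed one quarter of the density somewhere.

The equilibrium backgrounds of the earlier sections obey the ordinary 4-D Einstein equations. They solve the 5-D equations only if they are supported by $\Theta_{ab}=G^{(5)}_{ab}/8\pi G$, whose trace in the static case is $3a^2/8\pi G+9p$. The symmetry breaking found above thus belongs to the version of the theory in which the 4-D metric is prescribed, or in which such a source is present.

\section{Summary}
\label{sec:summary}

The local criterion for symmetry breaking in 5-D space-time-temperature has been replaced by sharp thresholds. In a prescribed static gravitational field with non-negative density and pressure, a medium in global equilibrium cannot break the symmetry for $\zeta\le1/8$. For any larger coupling, and in the absence of a thermal mass, it does so outside a non-degenerate horizon, for a field of any mass. The condensate behaves there as $\sqrt{2\zeta/\lambda}\,/z$. A thermal mass leads to the phase boundary in Eq.~\ref{eq:phase}. Away from horizons, the ratio of the extreme temperatures fixes the threshold exactly for a massless field between vacuum isotherms, and bounds it for a star.

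These are statements about the classical ground state of the 5-D model, and they do not test the model itself. Fluctuations beyond a thermal mass, and time-dependent temperatures, have not been treated. For the fully coupled equations, only a necessary condition has been proved, and the construction of a back-reacted condensate remains open.

\appendix
\section{The nonlinear estimates}
\label{sec:app}

This appendix proves Result~5. We write $\phi_n$ for $\phi_{\Omega_n}$, extended by zero. A function $v$ is an upper solution if $Lv+\lambda v^3\ge0$, and a lower solution if the opposite inequality holds.

\subsection{Comparison}

Let $u\ge0$ and $v>0$ be continuous on a compact region. In its interior, let $v$ be a smooth upper solution, and let $u$ be a smooth lower solution wherever $u>0$. We claim that $u\le v$ on the boundary implies $u\le v$ throughout.

Otherwise, $u/v$ has an interior maximum, $\vartheta>1$. At that point, $\vartheta v-u$ has a minimum equal to zero, so that $L(\vartheta v-u)\le0$. But there,
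\begin{equation}
L(\vartheta v-u)\ge\lambda(\vartheta^3-\vartheta)v^3>0,
\end{equation}
which is a contradiction.

\subsection{The limit}

If $\phi_n\neq0$, then $Q$ also takes a negative value in $\Omega_{n+1}$, and so $\phi_{n+1}>0$ on $\overline\Omega_n$. Comparison gives $\phi_n\le\phi_{n+1}$.

Let $0\le\eta\le1$ be smooth, with compact support in $\Sigma$. Where $\eta>0$, we have $L(1/\eta)\ge-C/\eta^3$ for some constant $C>0$. Thus, $K/\eta$ is an upper solution if $\lambda K^2\ge C$. It diverges as $\eta\to0$, and comparison gives $\phi_n\le K/\eta$ for all $n$.

The sequence therefore has a locally bounded limit, $\phi_\infty$. By interior elliptic estimates~\cite{gt}, the limit is a smooth solution. Any two exhaustions can be interlaced, and so they have the same limit.

Below, $\delta$ is a small distance from $\sH$, and $C$ denotes constants arising from the error in Eq.~\ref{eq:near}. Each $\phi_n$ vanishes near $\sH$. A positive upper solution on $0<z\le\delta$, which is at least $\phi_\infty$ on $z=\delta$, therefore bounds every $\phi_n$, and hence $\phi_\infty$, on $0<z\le\delta$.

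\subsection{The case $\gamma\le1/4$}

For $v=z^{-1/2}-1$, Eq.~\ref{eq:near} gives
\begin{equation}
Lv=\frac1{4z^2}+\left(\frac14-\gamma\right)\frac{v}{z^2}+O(z^{-3/2}).
\end{equation}
For small $\delta$, both $v$ and $Lv$ are positive on $0<z\le\delta$. Every positive multiple of $v$ is then an upper solution. Thus, $\phi_\infty=O(z^{-1/2})$, which proves the second line of Eq.~\ref{eq:jump}.

\subsection{The case $\gamma>1/4$}

{\it Upper bound.} Let $A>\sqrt{\gamma/\lambda}$, and $v=A/z+\max_{z=\delta}\phi_\infty$. Since $v\ge A/z$ and $|v'|\le v/z$,
\begin{equation}
Lv+\lambda v^3\ge(\lambda A^2-\gamma-C\delta)\frac{v}{z^2}\ge0,
\end{equation}
for small $\delta$. Hence, $\limsup_{z\to0}z\phi_\infty\le\sqrt{\gamma/\lambda}$.

{\it Symmetry breaking.} Let $k=\sqrt{\gamma-1/4}$ and $x=\ln(z/z_0)$. On the shell $|x|\le\pi/k$, take
\begin{equation}
u=\frac{B(1+\cos kx)}{\sqrt{zz_0}},\qquad B=\frac{k\,e^{-\pi/2k}}{4\sqrt\lambda}.
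\end{equation}
This vanishes on both faces of the shell. Equation~\ref{eq:near} and the choice of $B$ give
\begin{equation}
Lu=\frac{B\,[-k^2+O(z)]}{z^2\sqrt{zz_0}},\qquad
\lambda u^3\le\frac{B\,k^2/2}{z^2\sqrt{zz_0}} .
\end{equation}
For all sufficiently small $z_0$, $u$ is thus a lower solution, and $Q[u]=\int uLu\,d\mu<0$. The symmetry is broken in every container that includes such a shell, and so $\phi_\infty>0$ on $\Sigma$. Comparison gives $\phi_\infty\ge u$ on each shell. Evaluating this at $z=z_0$, we find
\begin{equation}
\label{eq:rough}
z\phi_\infty\ge2B\quad\text{for all small }z .
\end{equation}

{\it Sharp lower bound.} Let $0<A<\sqrt{\gamma/\lambda}$, and take
\begin{equation}
u=\frac{w}{z},\qquad w=\frac{A}{\cosh\epsilon x},
\end{equation}
with $0<\epsilon<1$. Then $|w_x|\le\epsilon w$ and $|w_{xx}|\le\epsilon^2w$. Since $-u''-2u'/z=(w_x-w_{xx})/z^3$, we have, for $z\le\delta$,
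\begin{equation}
Lu+\lambda u^3\le\left(\epsilon+\epsilon^2+C\delta+\lambda A^2-\gamma\right)\frac{w}{z^3}.
\end{equation}
Fix $\epsilon$ and $\delta$ so small that the bracket is negative, and Eq.~\ref{eq:rough} holds for $z\le\delta$. On the two faces of the shell $z_0^2/\delta\le z\le\delta$,
\begin{equation}
w=\frac{A}{\cosh[\epsilon\ln(\delta/z_0)]},
\end{equation}
which is below $2B$ once $z_0$ is small. Hence, $u\le\phi_\infty$ on the faces, and by comparison, in the whole shell. At $z=z_0$, this reads $z_0\phi_\infty\ge A$.

Thus, $\liminf_{z\to0}z\phi_\infty\ge\sqrt{\gamma/\lambda}$. All the comparison functions used near $\sH$ depend on $z$ alone, and so the limits are uniform over $\sH$. This completes the proof of Eq.~\ref{eq:jump}.

\end{document}
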